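\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Qed}{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Tilings and spectra of near-cubic domains: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}

Consider a bounded measurable set $E\subset\RR^n$ of measure $|E|>0$. For a
discrete set $T\subset\RR^n$, we call $E+T$ a {\em tiling} if almost every
point of $\RR^n$ lies in exactly one of the {\em tiles} $E+t$, $t\in T$. It is a
{\em lattice tiling} if $T$ is the group generated by a basis of $\RR^n$.
A {\em spectrum} of $E$ is a set $\Lambda\subset\RR^n$ for which the functions
$e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthogonal basis
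of $L^2(E)$.

For convex bodies these notions are well understood. A convex body which tiles
has a lattice tiling \cite{V}, \cite{M}, and it has a spectrum exactly when it
tiles \cite{LM}, as Fuglede \cite{Fug} had conjectured for all sets. Without
convexity, a tile may have no periodic tiling at all \cite{GT}, and Fuglede's
conjecture is false \cite{Tao}; a recent preprint \cite{Z} gives planar
counterexamples to it. Kolountzakis and {\L}aba \cite{KLa} studied sets which
are close to a cube but otherwise arbitrary, and obtained the results below.
The purpose of this note is to give short, self-contained proofs of all of them.

\begin{theorem}\label{th:line}
Let $E$ be a measurable subset of $[0,L]$ with $|E|=1$ and $L<3/2$, and let
$0\in\Lambda\subset\RR$. Each of the following conditions forces $\Lambda=\ZZ$:\\
(a) $E+\Lambda$ is a tiling;\\
(b) $\Lambda$ is a spectrum of $E$.
\end{theorem}

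The proof in \cite{KLa}, the only one we know of in this generality, works with
the distributional Fourier transform of
$\sum_{\lambda\in\Lambda}\delta_\lambda$. It quotes three theorems from
\cite{K1}, \cite{K2} (on the support of this distribution, on its mass at the
origin, and on passing from packings to tilings) and then takes a limit of
Fej\'er kernels. We need none of this. A spectrum $\Lambda$ has density $1$,
while Jensen's formula bounds the lower density of $\Lambda-\Lambda$ by
$L<3/2$. By the pigeonhole principle, $\Lambda-\Lambda$ is then a group.

The pigeonhole step is not new. It is a form of Freiman's $3/2$ theorem
\cite{Fr}, and {\L}aba \cite{L} used it to prove (b) for finite unions of
intervals of equal length, where the problem reduces to counting the roots of a
polynomial. Our observation is that no such reduction is needed if one counts
the zeros of an entire function instead. Zeros were compared with the density
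of a spectrum, for a different purpose, in \cite{IKP}. For the standard example
$E=[0,1/2]\cup[1,3/2]$, $\Lambda=\{0,1/2\}+2\ZZ$, which shows that the theorem
is sharp, the density of $\Lambda-\Lambda$ is exactly $3/2$.

\begin{theorem}\label{th:plane}
Let $0<\eps<1/10$, and let $E$ be measurable with
$[0,1]^2\subset E\subset[-\eps,1+\eps]^2$. If $E$ tiles $\RR^2$, then it has a
lattice tiling.
\end{theorem}

The range obtained in \cite{KLa} is $\eps<1/33$. We keep the plan of that
paper, which is to show that four neighbouring tiles sit at the vertices of an
exact parallelogram. There this rests on a collinearity lemma, proved by
studying extremal points of the measure-theoretic boundary of $E$. We use only
the lengths of the sections of $E$, and a single integration replaces that
lemma.

\begin{corollary}\label{cor:plane}
There is an $\eta>0$ such that every set of measure $1$ which tiles $\RR^2$ and
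fits in a square of side $1+\eta$ has a lattice tiling.
\end{corollary}

\begin{theorem}\label{th:space}
For all $n\geq3$ and $\eps>0$, some set $E$ with
$[0,1]^n\subset E\subset[-\eps,1+\eps]^n$ tiles $\RR^n$ and has no lattice
tiling.
\end{theorem}

Apart from basic facts about Fourier series and integrals, the only result we
quote is Jensen's formula \cite[Chapter 15]{R}: if $F$ is entire, $F(0)=1$, and
$n(t)$ is the number of zeros of $F$ in $|z|\leq t$, counted with multiplicity,
then
\[
\int_0^R\frac{n(t)}{t}\,dt=\frac1{2\pi}\int_0^{2\pi}\log|F(Re^{i\theta})|\,d\theta .
\]


\section{The case of the line}

{\bf Proof of Theorem \ref{th:line}.}
(a) We first show that the gaps of $\Lambda$ are at least $1$, by a shortened
form of the computation in \cite[Lemma 1]{KLa}. Let $g>0$ be a difference of
two elements of $\Lambda$. Then $E$ and $E+g$ are essentially disjoint subsets
of $[0,L+g]$, so $g\geq2-L>1/2$ and $L-g<1$. Their intersections with $[g,2g]$
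have total measure $|E\cap[0,2g]|$, which is therefore at most $g$. Hence
\[
1=|E|\leq g+\max(0,L-2g)=\max(g,L-g),
\]
and so $g\geq1$.

Now let $\lambda<\lambda'$ be consecutive elements of $\Lambda$. Since $L/2<1$,
the interval $[\lambda+L/2,\lambda'+L/2]$ meets no tiles other than $E+\lambda$
and $E+\lambda'$. Adding up their shares of it (compare \cite[Section 3]{L}),
we get
\[
\lambda'-\lambda=|E\cap[L/2,L]|+|E\cap[0,L/2]|=1 .
\]
As $\Lambda$ contains $0$ and is unbounded in both directions, $\Lambda=\ZZ$.

\medskip\noindent
(b) Translating $E$ does not change its spectra, so let $E\subset[-L/2,L/2]$.
The entire function $F(z)=\int_Ee^{-2\pi izx}\,dx$ satisfies $F(0)=1$ and
$|F(z)|\leq e^{\pi L|{\rm Im}\,z|}$. By orthogonality it vanishes at all
nonzero points of
\[
D=\Lambda-\Lambda .
\]
Thus $D$ is locally finite, and the gaps of $\Lambda$ are bounded below by a
positive constant. Write $N_R(A)=\#(A\cap[-R,R])$. For $A\subset\Lambda$ and
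fixed $y$ we then have $N_R(A+y)=N_R(A)+O(1)$ as $R\to\infty$, and
$N_R(\Lambda+y)=O(R)$ uniformly in $y$.

We begin with the well-known fact that $\Lambda$ has density $1$
(cf.\ \cite{KLg}). Parseval's identity for an exponential reads
$\sum_{\lambda\in\Lambda}|F(\xi-\lambda)|^2=1$, $\xi\in\RR$. Averaging it over
$\xi\in[-R,R]$ and using $\int_\RR|F|^2=1$, we obtain
\begin{equation}\label{e:density}
1-\frac{N_R(\Lambda)}{2R}
=\int_\RR|F(y)|^2\,\frac{N_R(\Lambda+y)-N_R(\Lambda)}{2R}\,dy\longrightarrow0
\end{equation}
by dominated convergence. On the other hand, Jensen's formula gives
\[
\int_0^R\frac{N_t(D)-1}{t}\,dt\leq\frac1{2\pi}\int_0^{2\pi}\pi LR|\sin\theta|\,d\theta=2LR .
\]
Hence, if we fix $L'$ with $L<L'<3/2$, then $N_R(D)\leq2L'R$ along some
sequence $R\to\infty$. From now on $R$ runs through this sequence.

We claim that $D$ is a group. Let $x=a-b$, where $a,b\in\Lambda$. The set
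$\Lambda\setminus(\Lambda+x)$ is a translate of
$(\Lambda-a)\setminus(\Lambda-b)$, and both $\Lambda-a$ and $\Lambda-b$ lie in
$D$. Therefore
\[
N_R\big(\Lambda\setminus(\Lambda+x)\big)\leq N_R(D)-N_R(\Lambda)+O(1)
\leq\big(L'-1+o(1)\big)N_R(\Lambda).
\]
So, for each $x\in D$ and large $R$, the set $\Lambda+x$ contains more than
half of $\Lambda\cap[-R,R]$. Consequently $\Lambda+x$ meets $\Lambda+y$ for all
$x,y\in D$. This says that $x-y\in D$, and proves the claim.

Being locally finite and nontrivial, the group $D$ equals $c\ZZ$ for some
$c>0$. Since $\Lambda\subset D$, \eqref{e:density} gives $c\leq1$. The function
$\sum_{k\in\ZZ}\chi_E(x+k/c)$ has period $1/c$ and Fourier coefficients
$cF(jc)$, $j\in\ZZ$. These vanish for $j\neq0$, so the function equals $c$
almost everywhere. Its values are integers, hence $c=1$. Thus
$\Lambda\subset\ZZ$, and all the exponentials with integer frequencies are
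mutually orthogonal on $E$. By completeness, $\Lambda=\ZZ$.
\Qed


\section{Planar domains}

Let $\|\cdot\|$ be the maximum norm on $\RR^2$, and put $r=\frac12+\eps$, where
$\eps<1/10$. We centre $E$ so that
\[
[-\tfrac12,\tfrac12]^2\subset E\subset[-r,r]^2,
\]
and fix a tiling $E+T$ with $0\in T$. The set $T$ has two properties.

\medskip\noindent
(P) Distinct points $s,t\in T$ satisfy $\|s-t\|\geq1$.

\smallskip\noindent
(C) $T$ meets every product of two half-open intervals of length $2r$.

\medskip\noindent
Indeed, (P) holds because the unit squares inside the tiles do not overlap.
It follows that $T+[-r,r]^2$ is closed. This set has full measure, so it is
$\RR^2$, which proves (C) for closed squares. If a half-open square missed $T$,
then by local finiteness so would its closure after a small diagonal shift away
from the two omitted sides.

The following lemma says that if a tile can have its right-hand neighbour in
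two positions, then these positions differ by a nearly vertical vector. It
holds equally with the two coordinates interchanged.

\begin{lemma}\label{lm:slide}
Suppose that $a$ and $a+d$ belong to $T-T$, that both have first coordinate in
$(0,2)$, and that $m:=1-2\eps-|a_2|-|d_2|>0$. Then
\[
|d_1|\leq\eps\qquad\mbox{and}\qquad m|d_1|\leq\eps|d_2| .
\]
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{lm:slide}.}
For almost every $y\in(-\frac12,\frac12)$ the lengths
\[
f(y)=|\{x>0:(x,y)\in E\}|,\qquad g(y)=|\{x<0:(x,y)\in E\}|
\]
are defined and lie in $[\frac12,\frac12+\eps]$. Let $b$ be either $a$ or
$a+d$. Since $|b_2|<1$, (P) gives $1\leq b_1<2$. We claim that
\begin{equation}\label{e:section}
b_1=f(y)+g(y-b_2)\quad\mbox{for a.e.\ $y$ with }|y|<1-r,\ |y-b_2|<1-r .
\end{equation}
To prove this, translate the tiling so that $0,b\in T$. If a tile $E+t$ meets
the segment $[0,b_1]\times\{y\}$, then $|t_2-y|\leq r$, so $|t_2|<1$ and
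$|t_2-b_2|<1$. Also $-r\leq t_1\leq b_1+r$, so $|t_1|<1$ or $|t_1-b_1|<1$.
By (P), $t=0$ or $t=b$. By Fubini's theorem, almost every such segment is
therefore divided between $E$ and $E+b$, and this is \eqref{e:section}.

The conditions on $y$ in \eqref{e:section} hold for both choices of $b$ on an
interval $J$ of length at least $m$. Subtracting, we find that
\[
d_1=g(y-a_2-d_2)-g(y-a_2)\quad\mbox{for a.e.\ }y\in J .
\]
In particular $|d_1|\leq\eps$. Integration over $J$ gives
\[
|J|\,d_1=\int_{J-a_2-d_2}(g-\tfrac12)-\int_{J-a_2}(g-\tfrac12).
\]
The integrand lies in $[0,\eps]$, and each of the two intervals has length at
most $|d_2|$ outside the other. Hence $|J|\,|d_1|\leq\eps|d_2|$.
\Qed

\noindent
{\bf Proof of Theorem \ref{th:plane}.}
We first choose two neighbours of $E$. By (C), $T$ contains points
\[
u\in(0,2r]\times[-2\eps,1),\qquad u'\in[-2\eps,1)\times(0,2r].
\]
Comparing them with $0$ in (P), we get $u_1\geq1$ and $u'_2\geq1$. By (P)
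again, one of the positive numbers $u_1-u'_1$ and $u'_2-u_2$ is at least $1$,
so $u'_1\leq2\eps$ or $u_2\leq2\eps$. After interchanging the coordinates if
necessary, the latter holds. Choose also $v\in T$ in $[-r,r)\times(0,2r]$.
Then
\begin{equation}\label{e:uv}
1\leq u_1\leq2r,\quad|u_2|\leq2\eps,\qquad|v_1|\leq r,\quad1\leq v_2\leq2r .
\end{equation}

Next we show that $u+v\in T$. By (C), $u+v+d\in T$ for some $d$ with
$\|d\|\leq r$. The vectors $u$, $u+d$, $v$, $v+d$ all belong to $T-T$, and
$u_1+d_1$ and $v_2+d_2$ lie in $[1-r,3r]\subset(0,2)$. We apply
Lemma \ref{lm:slide} three times.
\begin{itemize}
\item With $a=u$ we have $m\geq\frac12-5\eps>0$. Hence $|d_1|\leq\eps$.
\item With $a=v$ and the coordinates interchanged, we now have
$m\geq\frac12-4\eps>\eps$. Hence $|d_2|\leq|d_1|\leq\eps$.
\item With $a=u$ again, we now have $m\geq1-5\eps>\frac12$. Hence
$|d_1|\leq2\eps|d_2|\leq2\eps|d_1|$.
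\end{itemize}
Thus $d=0$, and $T$ contains $V=\{0,u,v,u+v\}$.

It remains to prove that $E$ tiles with $\Lambda=\ZZ u+\ZZ v$, which is a
lattice by \eqref{e:uv}. This lattice also has property (P). Indeed,
\eqref{e:uv} gives $\|iu+jv\|\geq\big||i|-|j|\big|$, while for $|i|=|j|$ the
vector $iu+jv$ is an integer multiple of $u+v$ or $u-v$, both of which lie in
$T-T$. Let
\[
p=\tfrac12(u+v),\qquad K=p+[-r,r]\times[-r-2\eps,r+2\eps].
\]
Modulo $\Lambda$, every vector is of the form $\alpha u+\beta v$ with
$|\beta|\leq\frac12$ and $|\alpha u_1+\beta v_1|\leq u_1/2\leq r$. These
inequalities imply $|\alpha|\leq1$, hence $|\alpha u_2+\beta v_2|\leq2\eps+r$.
So $K+\Lambda=\RR^2$.

Suppose that $E+t$ meets $K$, and put $x=t-p$. Then $|x_1|\leq1+2\eps$ and
$|x_2|\leq1+4\eps$. Choose signs $\sigma_i=\pm1$ with $\sigma_ix_i\geq0$, and
let $s=p+\frac12(\sigma_1u+\sigma_2v)\in V$. By \eqref{e:uv},
\begin{align*}
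|t_1-s_1|&\leq\big||x_1|-\tfrac12u_1\big|+\tfrac12|v_1|\leq\tfrac12+2\eps+\tfrac12r<1,\\
|t_2-s_2|&\leq\big||x_2|-\tfrac12v_2\big|+\tfrac12|u_2|\leq\tfrac12+4\eps+\eps<1 .
\end{align*}
If $t$ belongs to $T$ or to $\Lambda$, then (P) forces $t=s$. Therefore
\[
\sum_{t\in\Lambda}\chi_{E+t}=\sum_{t\in V}\chi_{E+t}=\sum_{t\in T}\chi_{E+t}=1
\quad\mbox{a.e.\ on }K .
\]
The left side is $\Lambda$-periodic, so it equals $1$ almost everywhere in
$\RR^2$.
\Qed

\noindent
{\bf Proof of Corollary \ref{cor:plane}.}
This deduction is the one in \cite{KLa}. Let $E\subset Q=[0,1+\eta]^2$ have
measure $1$, let $E+T$ be a tiling with $0\in T$, and put
$\delta=(2|Q|-2)^{1/2}$. For nonzero $t\in T$ we have $|Q\cup(Q+t)|\geq2$, that
is, $|Q\cap(Q+t)|\leq\delta^2$. Hence $Q+t$ misses the square
$(\delta,1+\eta-\delta)^2$, which must then lie in $E$ up to a null set. Since
$\delta\to0$ as $\eta\to0$, Theorem \ref{th:plane} applies after rescaling.
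\Qed


\section{A counterexample in dimensions three and higher}

We use the chessboard arrangement of columns from \cite{KLa}, with a different
tile. It is built by the familiar jigsaw device of cutting holes which only
prescribed pieces can fill (see e.g.\ \cite{Go}). This spares us a description
of all its tilings.

\bigskip\noindent
{\bf Proof of Theorem \ref{th:space}.}
Let $e_1,\dots,e_n$ be the standard basis and $Q=(0,1)^n$. Form $T$ from
$\ZZ^n$ by adding $\frac14e_3$ to each point $k$ with $k_1+k_2$ odd. Then $Q+T$
is a tiling, $T$ is invariant under $e_1\pm e_2$, and the disjoint union
$T\cup(T+\frac12e_3)$ is invariant under $e_1-\frac14e_3$.

Fix $0<\delta<1/8$. Let $A,B,C$ be the open balls of radii
$\delta/2,\delta/3,\delta/4$ whose centres have first three coordinates
\[
(\delta,\delta,\tfrac12),\qquad(\delta,1-\delta,\tfrac12),\qquad(\delta,\tfrac12,\tfrac38),
\]
and all other coordinates $\frac12$. Put $C'=C+\frac12e_3$. To obtain $E$,
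remove from $Q$ the closures of the four {\em holes} $A,B,C,C'$, and add the
four balls
\[
A+e_1+e_2,\qquad B+e_1-e_2,\qquad C+e_1-\tfrac14e_3,\qquad C'+e_1-\tfrac14e_3,
\]
which are disjoint and lie in $\{x_1>1\}$. By the invariances just noted,
moving $A$, $B$ and $C\cup C'$ in this way does not change the sum of the
$T$-translates of the indicator function. So $E+T$ is a tiling. Moreover
$[2\delta,1-2\delta]^n\subset E\subset[-2\delta,1+2\delta]^n$, which for small
$\delta$ gives the required inclusions after rescaling.

Suppose that $E+\Lambda$ is a lattice tiling, and let $H$ be a hole of $E$.
The other tiles are open and disjoint from $E$, so they avoid
$\partial H\subset\overline E$. Any of their components which meets $H$ thus
lies in $H$, and by its size must be a ball. The closures of these finitely
many balls cover $\overline H$. A ball properly contained in $H$ touches
$\partial H$ in at most one point, so one of the balls is $H$ itself.

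Taking $H=A,B,C$ and comparing radii, we see that $\Lambda$ contains $e_1+e_2$,
$e_1-e_2$, and one of $e_1\pm\frac14e_3$. It follows that
$\frac12e_3\in\Lambda$. This is impossible, because $E$ contains a cube of side
$1-4\delta>\frac12$.
\Qed


\end{document}
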